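# Dimension reduction on the simplex without rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdullah, Kumar, McGregor, Vassilvitskii and Venkatasubramanian mapped any $n$ distributions to distributions on $O(\varepsilon^{-2}\log n)$ symbols, preserving the Hellinger, Jensen–Shannon or $\chi^2$ divergence up to a common scale factor. That factor tends to zero with $n$, and they conjectured that contraction is necessary for the Hellinger distance. We show that for each fixed $\varepsilon$ it is not: $\operatorname{polylog} n$ symbols suffice to preserve the actual values of any of the three divergences within $1\pm\varepsilon$. For the Hellinger distance the bound is $(\varepsilon^{-1}\log n)^{O(1/\sqrt\varepsilon)}$. We also prove that $e^{\Omega(1/\sqrt\varepsilon)}\log n$ symbols are necessary, so the conjecture does hold at high accuracy. For additive error we obtain matching bounds of the form $e^{\Theta(1/\sqrt\varepsilon)}\log n$.

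## 1. Introduction

Let $\mathcal P_k$ be the simplex of probability distributions on $k$ symbols. Throughout, $D(p,q)=\sum_i\psi(p_i,q_i)$ is one of the divergences $\mathrm{He}$, $\chi^2$, $\mathrm{JS}$, for which $\psi(a,b)$ is respectively

$$(\sqrt a-\sqrt b)^2,\qquad \frac{(a-b)^2}{a+b},\qquad a\log_2\frac{2a}{a+b}+b\log_2\frac{2b}{a+b}.$$

Each divergence takes values in $[0,2]$ and equals $2$ on distributions with disjoint supports.

### Previous results

Kyng, Phillips and Venkatasubramanian [2] proved a Johnson–Lindenstrauss (JL) lemma from simplex to simplex for $\mathrm{He}$, for inputs near the centre of the simplex. Abdullah et al. [1] handled arbitrary inputs and a class of divergences containing all three above. They map any $n$ distributions into $\mathcal P_k$, with $k=O(\varepsilon^{-2}\log n)$, so that

$$D(p',q')=(1\pm\varepsilon)\,t\,D(p,q)$$

for some $t>0$. The images lie in a tiny ball around the uniform distribution, and every output divergence is $O_\varepsilon(1/\log n)$. Thus even perfectly distinguishable distributions become almost indistinguishable. Unlike in a normed space, there is no dilation that undoes this.

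The paper [1] closes with the conjecture that the Hellinger distance admits no accurate dimension reduction by maps that are not contractive. If no decrease at all is allowed, this is immediate, since $n$ point masses must keep disjoint supports. The substantive question is what happens for $t=1$ and error $1\pm\varepsilon$.

I know of no earlier answer to this question. The sharp Euclidean JL bound of Larsen–Nelson, Alon–Klartag and Jain (see [3]) and the subpolynomial dimension reduction in $L_p$ [4] impose no positivity or mass constraint on the image. Random nonnegative matrices cannot serve as JL maps [5, Fact D.1].

### New results

Let $k_D(n,\varepsilon)$ be the least $k$ such that every set $P$ of at most $n$ distributions, on any finite alphabet, has a map $p\mapsto p'\in\mathcal P_k$ with

$$|D(p',q')-D(p,q)|\le\varepsilon D(p,q)\qquad(p,q\in P).$$

Define $k_D^+(n,\varepsilon)$ in the same way with right-hand side $\varepsilon$. Then $k_D(n,\varepsilon)\ge k^+_D(n,2\varepsilon)$. Below, $n\ge3$, $0<\varepsilon\le1/2$, and $c,C,\varepsilon_0$ are positive absolute constants.

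**Theorem 1 (no rescaling).** We have

$$k_{\mathrm{He}}(n,\varepsilon)\le(\varepsilon^{-1}\ln n)^{C/\sqrt\varepsilon},\qquad 
k_{\mathrm{JS}}(n,\varepsilon),\ k_{\chi^2}(n,\varepsilon)\le(e^{1/\sqrt\varepsilon}\ln n)^{C/\varepsilon}.$$

**Theorem 2 (the price of accuracy).** For all three divergences and $1/\ln^2n\le\varepsilon\le\varepsilon_0$,

$$e^{c/\sqrt\varepsilon}\ln n\ \le\ k_D^+(n,\varepsilon)\ \le\ e^{C/\sqrt\varepsilon}\ln n .$$

If $\varepsilon\le c/\ln^2 n$, then $k_D^+(n,\varepsilon)\ge n/8$. Both lower bounds also hold for $k_D$.

So no bound polynomial in $\log n$ and $1/\varepsilon$ is possible without contraction. For $\mathrm{He}$, the two theorems locate the threshold for dimension reduction up to $\log\log n$ factors. The dimension is $n^{o(1)}$ when $\varepsilon(\log n/\log\log n)^2\to\infty$, and it is $\Omega(n)$ when $\varepsilon\le c/\ln^2n$.

A by-product is that, at the dimension used in [1], the scale factor can be made independent of $n$.

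**Theorem 3.** Any $n$ distributions can be mapped into $\mathcal P_k$, with $k=O(\varepsilon^{-2}\log n)$, so that $D(p',q')=(1\pm\varepsilon)\,c\varepsilon^3D(p,q)$.

### Method

We first represent the square roots of the distributions by bounded functions on a probability space. Sampling then gives additive error. It does not give relative error, because the difference of two nearby functions may be concentrated on a very small set.

We therefore smooth the functions. What the smoothing removes is recorded in Hilbert-space vectors of small norm, which can be stored on extra symbols of total mass $\varepsilon$. One smoothing step works for all distances outside one interval. Averaging $T$ steps with disjoint exceptional intervals gives error $O(1/T)$. For $\mathrm{He}$ we instead compose the steps as in Grover's search iteration [6], which gives error $O(1/T^2)$.

The other borrowed tools are Maurey's sampling method, Poisson sampling (used for $L_p$ in [4]), random Fourier features [7], Minty's resolvent of a monotone map, and Schoenberg's Gaussian embedding.

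## 2. Preliminaries

Write $\ell=\ln n\ge1$. In the upper bounds we assume that $\varepsilon$ is smaller than a suitable absolute constant and obtain error $O(\varepsilon)$. Replacing $\varepsilon$ by $\varepsilon/C$ then gives the stated results. All implied constants are absolute, and $\|\cdot\|$ always denotes a Hilbert norm.

The function $\psi$ is symmetric, continuous and 1-homogeneous, with $\psi(a,0)=a$. Put $f(x)=\psi(1,x)$. Then $f(1)=f'(1)=0$, and in the three cases $f''(x)$ equals

$$\tfrac12x^{-3/2},\qquad 8(1+x)^{-3},\qquad \frac1{x(1+x)\ln2}.$$

Put $\varphi(s,t)=\psi(s^2,t^2)$. We use three facts.

**(F1)** We have $0<f''(x)\le x^{-3/2}$. Hence both $\psi$ and $2(\sqrt a-\sqrt b)^2-\psi$ are convex and 1-homogeneous.

**(F2)** For $s\ge t$ and $s>0$, we have $\varphi(s,t)=(s-t)^2Q(t/s)$, where $Q(w)=f(w^2)/(1-w)^2$ is positive and $C^1$ on $[0,1]$. Indeed, $f(w^2)$ is $C^1$ on $[0,1]$, positive on $[0,1)$, and analytic at $1$ with a zero of order exactly two. Put $c_0=Q(1)$. Thus $\varphi(s,t)\asymp(s-t)^2$ always, and $\varphi(s,t)=(1+O(\varepsilon))c_0(s-t)^2$ when $t/s=1+O(\varepsilon)$.

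**(F3)** There is a map $\Gamma$ from $[0,\infty)$ to a Hilbert space with $\varphi(s,t)=\|\Gamma(s)-\Gamma(t)\|^2$. This is trivial for $\mathrm{He}$. For the other two cases see [8, 9]; explicit formulas are reproduced in [1].

Let $\eta(s,t)=\varphi(s,t)-c_0(s-t)^2$. For nonnegative functions $u,v$ on a measure space, set

$$\Phi(u,v)=\int\varphi(u,v),\qquad \mathcal E(u,v)=\int\eta(u,v).$$

Then $D(p,q)=\Phi(\sqrt p,\sqrt q)$ and $\Phi(u,v)=c_0\|u-v\|^2+\mathcal E(u,v)$.

By (F2), $|\nabla\eta(s,t)|\le C(s-t)^2/\max(s,t)$. Integrating this bound along a segment shows that if $\tilde u=(1+O(\varepsilon))u$ and $\tilde v=(1+O(\varepsilon))v$ pointwise, then

$$\mathcal E(\tilde u,\tilde v)=\mathcal E(u,v)+O(\varepsilon)\big(\|u-v\|^2+\|\tilde u-\tilde v\|^2\big).\tag{1}$$

## 3. The lower bounds

Let $\kappa(a,b)=a+b-\psi(a,b)$, so that $\sum_i\kappa(p_i,q_i)=2-D(p,q)$. The function $\kappa$ is concave, 1-homogeneous and zero on the axes. It is therefore nonnegative and nondecreasing in each variable. In particular, $\kappa(a,b)\ge2\min(a,b)$.

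**Lemma 4.** There are $\alpha,\beta\ge0$ with $\alpha+2\beta=\kappa(1,2)$ such that, for all $x,a,b\ge0$,

$$\kappa(x,a)+\kappa(x,b)\le\alpha x+\beta(a+b)+C\kappa(a,b)-c\Big(\sqrt x-\sqrt{\max(a,b)/2}\Big)^2 .$$

*Proof.* Assume $a\ge b$. Let $\alpha x+\beta a$ be the tangent plane of $\kappa$ at $(1,2)$. Since $f''>0$, the homogeneous function $\alpha x+\beta a-\kappa(x,a)$ is positive off the ray $a=2x$ and vanishes to exactly second order on it. Compactness of the segment $x+a=1$ gives $c>0$ with

$$\kappa(x,a)\le\alpha x+\beta a-2c\big(\sqrt x-\sqrt{a/2}\big)^2.$$

Choose $C\ge2$ with $\kappa(1,1/C)\le c/4$. If $x\le Ca$, then $\kappa(x,b)\le\kappa(Ca,Cb)=C\kappa(a,b)$. If $x>Ca$, then

$$\kappa(x,b)\le x\kappa(1,1/C)\le cx/4\le c\big(\sqrt x-\sqrt{a/2}\big)^2.$$

Add the bounds on $\kappa(x,a)$ and $\kappa(x,b)$. ∎

**The point set.** Take $N$ disjoint blocks of $2^L$ symbols, where $L\ge1$. Let $P$ consist of the uniform distributions on all dyadic intervals of all blocks. These form $N$ binary trees of depth $L$, and $|P|<N2^{L+1}$. Suppose $P$ is mapped into $\mathcal P_k$ with additive error $\varepsilon$, and write $q_v$ for the image of node $v$.

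**One node.** Let $v$ have children $v0$ and $v1$. In the input, $2-D$ equals $0$ between the two children, and it equals $\kappa(1,2)/2$ between $v$ and either child. Put $w=\max(q_{v0},q_{v1})/2$, coordinatewise. Summing Lemma 4 over the $k$ output symbols gives

$$\kappa(1,2)-2\varepsilon\le\alpha+2\beta+C\varepsilon-c\|\sqrt{q_v}-\sqrt w\|^2 .$$

Since $w$ has mass at most $1$, Cauchy–Schwarz gives an absolute constant $C_1$ with

$$\|q_v-w\|_1\le2\|\sqrt{q_v}-\sqrt w\|\le C_1\sqrt\varepsilon.\tag{2}$$

**One tree.** Assign to the root the set $I_{\rm root}=[k]$. Recursively split $I_v$ into $I_{v0}$ and $I_{v1}$ by giving each symbol to a child that assigns it the larger probability. By (2),

$$\tfrac12\big(q_{v0}(I_{v0})+q_{v1}(I_{v1})\big)=w(I_v)\ge q_v(I_v)-C_1\sqrt\varepsilon .$$

Suppose $L\le1/(4C_1\sqrt\varepsilon)$. Then the average of $q_v(I_v)$ over the leaves is at least $3/4$, so at least $2^{L-1}$ leaves have $q_v(I_v)\ge1/2$. Their sets $I_v$ are nonempty and disjoint. Hence $k\ge2^{L-1}$, and one of these leaves has

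$$|I_v|\le s:=\lfloor k/2^{L-1}\rfloor .$$

If $\varepsilon\le c/\ln^2n$ and $n\ge4$, we may take $N=1$ and $L=\lfloor\log_2n\rfloor-1$. This gives $k\ge n/8$, a bound that is trivial for $n=3$.

**Many trees.** Choose one such leaf in each tree, and enlarge its set to have exactly $s$ elements. Suppose two chosen images $q,\bar q$ have the same set $I$. Their inputs have disjoint supports, so $2\sum_i\min(q_i,\bar q_i)\le\varepsilon$. Therefore

$$\sum_{i\in I}|q_i-\bar q_i|\ge1-\varepsilon\ge1/2.$$

The restrictions of $\sqrt q$ and $\sqrt{\bar q}$ to $I$ are thus at distance at least $1/4$ in the unit ball of $\mathbb R^s$. By volume, at most $9^s$ chosen leaves share a set. Since $k/s\le2^L$,

$$N\le\binom ks9^s\le(9e2^L)^s,\qquad\text{so}\qquad k\ge\frac{2^{L-1}\ln N}{\ln(9e2^L)} .$$

For $1/\ln^2n\le\varepsilon\le\varepsilon_0$, take $L=\lfloor c'/\sqrt\varepsilon\rfloor$ with $c'$ a small constant, and take $N=\lfloor n/2^{L+1}\rfloor\ge\sqrt n$. This gives $k\ge e^{c/\sqrt\varepsilon}\ln n$. Together with $k_D(n,\varepsilon)\ge k_D^+(n,2\varepsilon)$, it proves the lower bounds in Theorem 2.

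## 4. Representation by bounded functions

From now on, fix $P\subset\mathcal P_d$ with $|P|\le n$.

**Lemma 5.** There are functions $u_p$, $p\in P$, on a probability space $\Omega$ such that

$$\varepsilon^2\le u_p\le M=e^{O(1/\sqrt\varepsilon)},\qquad\|u_p\|=1+O(\varepsilon^2),\qquad\Phi(u_p,u_q)=(1+O(\varepsilon))D(p,q).$$

*Proof.* **Spreading each symbol over scales.** Let $L=\varepsilon^{-1/2}$. Put $g(z)=\sqrt{2/L}\cos(\pi z/L)$ for $|z|\le L/2$, and $g=0$ elsewhere. Then $\int g^2=1$ and $\int(g')^2=\pi^2\varepsilon$. Write $g_s(\tau)=g(\ln s-\tau)$ for $s>0$, and $g_0=0$. The logarithmic mean is at least the geometric mean, so for $s,t>0$,

$$st\int(g_s-g_t)^2\le\pi^2\varepsilon\,st\ln^2(s/t)\le\pi^2\varepsilon(s-t)^2.\tag{3}$$

Also $\int(sg_s-tg_t)^2=(s-t)^2+st\int(g_s-g_t)^2$. Applying Jensen's inequality to the two convex homogeneous functions in (F1) gives

$$0\le\int\varphi(sg_s,tg_t)\,d\tau-\varphi(s,t)\le2\pi^2\varepsilon(s-t)^2.\tag{4}$$

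This also holds when $s$ or $t$ is zero.

**Changing the measure.** Let $\Lambda=e^{L/2}/\varepsilon$. Give $[d]\times\mathbb R$ the measure $d\nu=\Lambda^{-2}e^{2\tau}d\tau$ on each line, and define

$$U_p(i,\tau)=\Lambda e^{-\tau}s\,g_s(\tau),\qquad s=\sqrt{p_i}.$$

By homogeneity and (4), $\|U_p\|=1$ and $\Phi(U_p,U_q)=(1+O(\varepsilon))D(p,q)$. On the support of $U_p$ we have $e^{-L/2}\le se^{-\tau}\le e^{L/2}$. Hence

$$g_s(\tau)\le U_p(i,\tau)\le e^L/\varepsilon,\qquad\nu(\operatorname{supp}U_p)\le\tfrac12\Lambda^{-2}e^L\sum_ip_i\le\varepsilon^2.$$

**Moving away from zero.** Let $Z=\{\max(U_p,U_q)\le\varepsilon\}$. For a fixed symbol $i$, let $s\ge t$ be the numbers $\sqrt{p_i},\sqrt{q_i}$. Then

$$(sg_s-tg_t)^2\le2(s-t)^2g_s^2+2t^2(g_s-g_t)^2.$$

On $Z$ we have $g_s\le\varepsilon$, and $g_s$ is supported on an interval of length $L$. With (3), this gives

$$\int_Z(U_p-U_q)^2d\nu\le(2L\varepsilon^2+2\pi^2\varepsilon)\,\mathrm{He}(p,q)=O(\varepsilon)D(p,q).$$

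Outside $Z$, adding $\varepsilon^2$ to both values changes the ratio of the smaller to the larger by at most $\varepsilon$. So (F2) gives

$$\int\varphi(U_p+\varepsilon^2,U_q+\varepsilon^2)\,d\nu=(1+O(\varepsilon))D(p,q).\tag{5}$$

**Passing to a probability space.** Take a Poisson process of intensity $\nu$ on the union of all the supports. Let $V_p$ be the maximum of $U_p$ over its points, with $V_p=0$ if there are none. We claim that for any measurable $\xi(s,t)\asymp(s-t)^2$,

$$\mathbb E\,\xi(V_p,V_q)=(1+O(\varepsilon^2))\,I,\qquad\text{where } I=\int\xi(U_p,U_q)\,d\nu.$$

Let $a\le2\varepsilon^2$ be the measure of the union of the two supports. Outcomes with no point in this union contribute $0$, and those with exactly one contribute $e^{-a}I$. In general, $(V_p-V_q)^2$ is at most the sum of $(U_p-U_q)^2$ over the points. So the remaining outcomes contribute at most

$$C\sum_{j\ge2}\frac{e^{-a}a^j}{j!}\cdot\frac ja\,I\le CaI.$$

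This proves the claim.

Set $u_p=V_p+\varepsilon^2$. The claim with $\xi(s,t)=\varphi(s+\varepsilon^2,t+\varepsilon^2)$, together with (5), gives the estimate for $\Phi$. The same argument with $\xi=(s-t)^2$ and $0$ in place of $U_q$ gives $\|V_p\|^2=1+O(\varepsilon^2)$, and hence the estimate for $\|u_p\|$. ∎

## 5. Returning to the simplex

**Lemma 6.** Let $g_p$, $p\in P$, be vectors of norm $O(1)$ in a Hilbert space. There are distributions $\pi_p$ on $O(\varepsilon^{-2}\ell)$ symbols with

$$D(\pi_p,\pi_q)=(1+O(\varepsilon))\,\varepsilon^3\|g_p-g_q\|^2.$$

*Proof.* Let $\gamma_1,\dots,\gamma_m$ be independent standard Gaussian vectors in the span of the $g_p$, where $m=\lceil C\varepsilon^{-2}\ell\rceil$. Put $a=\sqrt{2\varepsilon/c_0}$. For $j\in[m]$ and $l\in\{0,1,2,3\}$, define

$$\pi_p(j,l)=\frac{\big(1+\varepsilon\cos(a\langle\gamma_j,g_p\rangle+l\pi/2)\big)^2}{m(4+2\varepsilon^2)} .$$

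These numbers sum to $1$. For $g_p\ne g_q$, let $b=a\|g_p-g_q\|=O(\sqrt\varepsilon)$. Then

$$\mathrm{He}(\pi_p,\pi_q)=\frac{\varepsilon^2b^2}{2+\varepsilon^2}\cdot\frac1m\sum_jY_j,\qquad Y_j=\frac{2(1-\cos b\zeta_j)}{b^2},$$

where the $\zeta_j$ are independent standard normal variables. We have $0\le Y_j\le\zeta_j^2$ and $\mathbb EY_j=2(1-e^{-b^2/2})/b^2=1+O(\varepsilon)$. By Bernstein's inequality for subexponential variables and a union bound, some outcome makes the average $1+O(\varepsilon)$ for all pairs.

All ratios $\pi_p(j,l)/\pi_q(j,l)$ are $1+O(\varepsilon)$. So (F2) gives $D(\pi_p,\pi_q)=(1+O(\varepsilon))c_0\mathrm{He}(\pi_p,\pi_q)$, which is the claim. ∎

**Proof of Theorem 3.** Apply Lemma 6 to the unit vectors $g_p=(\Gamma(\sqrt{p_i})-\Gamma(0))_i$, for which $\|g_p-g_q\|^2=D(p,q)$. ∎

**Lemma 7.** Let $\delta\in\{0,1\}$ and $K\ge1$. Suppose that nonnegative functions $F_p$ on a probability space and vectors $G_p$ in a Hilbert space satisfy, for all $p,q\in P$:

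1. $\|F_p\|=1+O(\varepsilon^2)$ and $\|G_p\|=O(\varepsilon^2)$;
2. $\Phi(F_p,F_q)+\|G_p-G_q\|^2=(1+O(\varepsilon))D(p,q)$;
3. $F_p^2\le K$ and $(F_p-F_q)^2\le K(D(p,q)+\delta)$ pointwise.

Then there is a map $P\to\mathcal P_k$, with $k=O(K\varepsilon^{-4}\ell)$, such that

$$D(p',q')=D(p,q)+O(\varepsilon)(D(p,q)+\delta).$$

*Proof.* For a given pair write $B=D(p,q)+\delta$. Sample $m=\lceil CK\varepsilon^{-4}\ell\rceil$ independent points $\omega_j$, and put $w_p=m^{-1/2}(F_p(\omega_j))_j$.

The variable $\varphi(F_p,F_q)$ lies in $[0,O(KB)]$ and has mean $O(B)$, so its variance is $O(KB^2)$. The same holds for $F_p^2$ with $1$ in place of $B$. By Bernstein's inequality and a union bound, some sample satisfies, for all $p,q$,

$$\|w_p\|=1+O(\varepsilon^2),\qquad\Phi(w_p,w_q)=\Phi(F_p,F_q)+O(\varepsilon)B.$$

Let $\hat w_p=w_p/\|w_p\|$. We have the identity

$$\|w_p-w_q\|^2=\|w_p\|\|w_q\|\,\|\hat w_p-\hat w_q\|^2+(\|w_p\|-\|w_q\|)^2.$$

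Together with (1), it gives

$$\Phi(w_p,w_q)=\Phi(\hat w_p,\hat w_q)+c_0(\|w_p\|-\|w_q\|)^2+O(\varepsilon)B.$$

Apply Lemma 6 to $g_p=\varepsilon^{-2}\big(G_p,\sqrt{c_0}\,(\|w_p\|-1)\big)$. Let $p'$ be the concatenation of $(1-\varepsilon)\hat w_p^2$ and $\varepsilon\pi_p$, where the square is coordinatewise. This is a probability distribution, and

$$D(p',q')=(1-\varepsilon)\Phi(\hat w_p,\hat w_q)+(1+O(\varepsilon))\Big(\|G_p-G_q\|^2+c_0(\|w_p\|-\|w_q\|)^2\Big).$$

By the preceding estimates and hypothesis 2, this equals $D(p,q)+O(\varepsilon)B$. ∎

**Proof of the upper bound in Theorem 2.** Apply Lemma 7 with $F_p=u_p$, $G_p=0$, $\delta=1$ and $K=M^2$. ∎

For Theorem 1 we must meet hypothesis 3 with $\delta=0$.

## 6. A smoothing map

Let $X=\{u_p:p\in P\}$, and let $H\subset L_2(\Omega)$ be its span. Fix a scale $\sigma>0$ and put $\lambda=\varepsilon^2$. For $y\in H$, define a probability distribution on $X$ and its mean by

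$$\mu_y(x)\propto e^{-\|x-y\|^2/(2\sigma^2)},\qquad m(y)=\sum_{x\in X}\mu_y(x)\,x.$$

The map $m$ is the gradient of the convex function $\sigma^2\ln\sum_x\exp\big((\langle x,y\rangle-\|x\|^2/2)/\sigma^2\big)$. Thus $y\mapsto(1-\lambda)m(y)+\lambda y$ is the gradient of a strongly convex function, and so is a bijection of $H$. Let $y(b)$ be its inverse. Define

$$S(b)=m(y(b)),\qquad r(b)=b-S(b),\qquad h(b)=2\varepsilon\sigma\sqrt{\mu_{y(b)}}\in\mathbb R^X.$$

Note that $S(b)\in\operatorname{conv}X$ and $\|h(b)\|\le\sigma$. When two inputs are under discussion, $\Delta$ denotes the difference between the corresponding values.

**Lemma 8.** Let $b,b'\in H$.

**(a)** We have

$$\|\Delta S\|\le2\|\Delta b\|,\quad\|\Delta h\|\le\|\Delta b\|,\quad\|\Delta S\|_\infty\le\frac{M}{\varepsilon\sigma}\|\Delta b\|,\quad\langle\Delta S,\Delta r\rangle\ge-4\varepsilon^2\|\Delta b\|^2.$$

**(b)** If $\operatorname{dist}(b,X)\le\sigma$, then $\|r(b)\|\le C\sigma\sqrt\ell$.

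**(c)** If $b$ and $b'$ are within $\sigma$ of $X$ and $\|\Delta b\|\le\varepsilon^8\sigma/\ell$, then

$$\langle\Delta S,\Delta r\rangle=\|\Delta h\|^2+O(\varepsilon^2)\|\Delta b\|^2.$$

*Proof.* Write $\mu=\mu_{y(b)}$, $\mu'=\mu_{y(b')}$ and $J=\sum_x(\mu-\mu')\ln(\mu/\mu')\ge0$. The function $\ln(\mu(x)/\mu'(x))$ equals $\langle\Delta y,x\rangle/\sigma^2$ plus a constant, so $\sigma^2J=\langle\Delta y,\Delta S\rangle$. Since $\Delta b=(1-\lambda)\Delta S+\lambda\Delta y$, we obtain

$$\langle\Delta S,\Delta b\rangle=(1-\lambda)\|\Delta S\|^2+\lambda\sigma^2J,\qquad\langle\Delta S,\Delta r\rangle=\lambda\sigma^2J-\lambda\|\Delta S\|^2.\tag{6}$$

Also $\langle\Delta y,\Delta b\rangle\ge\lambda\|\Delta y\|^2$, so $\|\Delta y\|\le\|\Delta b\|/\lambda$.

We use the following inequality for $s,t>0$:

$$0\le(s-t)\ln(s/t)-4(\sqrt s-\sqrt t)^2\le C(s+t)\ln^4(s/t).\tag{7}$$

To check it, scale so that $s=e^{z/2}$ and $t=e^{-z/2}$. The middle expression is then $2z\sinh(z/2)-16\sinh^2(z/4)$. It is nonnegative because $|\tanh(z/4)|\le|z|/4$. It is $O(z^4)$ near zero, and it is always at most $(s+t)|z|$.

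**(a)** The first identity in (6) gives $\|\Delta S\|\le2\|\Delta b\|$ and $\lambda\sigma^2J\le\|\Delta b\|^2$. By (7), $\|\Delta h\|^2\le\lambda\sigma^2J\le\|\Delta b\|^2$. Next,

$$\|\Delta S\|_\infty\le M\|\mu-\mu'\|_1\le2M\|\sqrt\mu-\sqrt{\mu'}\|=\frac{M\|\Delta h\|}{\varepsilon\sigma}.$$

The last assertion follows from the second identity in (6).

**(b)** For any $y$, put $t=\operatorname{dist}(y,X)$. Comparing with the weight of a nearest point gives, for $a\ge0$,

$$\mu_y\{x:\|x-y\|^2\ge t^2+2\sigma^2(\ell+a)\}\le e^{-a}.$$

Hence

$$\big(\mathbb E_{\mu_y}\|x-y\|^4\big)^{1/4}\le C(t+\sigma\sqrt\ell).\tag{8}$$

In particular, $\|m(b)-b\|\le C\sigma\sqrt\ell$. The point $b^*=(1-\lambda)m(b)+\lambda b$ satisfies $y(b^*)=b$, $S(b^*)=m(b)$ and $\|b^*-b\|\le C\sigma\sqrt\ell$. Since $S$ is 2-Lipschitz, (b) follows.

**(c)** The map $y(\cdot)$ is $1/\lambda$-Lipschitz, so comparison with $b^*$ also gives $\|y(b)-b\|\le C\sigma\sqrt\ell/\lambda$. By (8),

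$$\big(\mathbb E_\mu\|x-S(b)\|^4\big)^{1/4}\le C\sigma\sqrt\ell/\lambda.$$

Now

$$\ln\frac{\mu(x)}{\mu'(x)}=\frac{\langle\Delta y,x-S(b)\rangle}{\sigma^2}+\mathrm{KL}(\mu\|\mu'),\qquad0\le\mathrm{KL}(\mu\|\mu')\le J\le\frac{\|\Delta b\|^2}{\lambda\sigma^2}.$$

So $\ln(\mu/\mu')$ has $L_4(\mu)$ norm at most $C\sqrt\ell\,\|\Delta b\|/(\lambda^2\sigma)$. By symmetry the same bound holds in $L_4(\mu')$. Summing (7) over $X$ gives

$$0\le\lambda\sigma^2J-\|\Delta h\|^2\le C\lambda\|\Delta b\|^2\Big(\frac{\ell\,\|\Delta b\|}{\lambda^4\sigma}\Big)^2\le C\lambda\|\Delta b\|^2.$$

The second identity in (6) completes the proof. ∎

## 7. Proof of Theorem 1 for the Hellinger distance

Here $\Phi(u,v)=\|u-v\|^2$. Set

$$T=\lceil\varepsilon^{-1/2}\rceil,\qquad\alpha=\frac\pi{4T},\qquad W=(\ell/\varepsilon)^{10},\qquad\sigma_j=W^{j-T-1}\quad(1\le j\le T).$$

For $u\in X$ we define states $z_j=(A_j,B_j)\in H\oplus H$, starting from $z_0=(u,0)$. At step $j$, put

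$$b_j=A_{j-1}+B_{j-1}\cot\alpha.$$

Let $s_j,r_j,h_j$ be the values at $b_j$ of the maps $S,r,h$ with scale $\sigma_j$. Set

$$A_j=A_{j-1}-2\sin^2\!\alpha\;r_j,\qquad B_j=-\big(B_{j-1}-2\sin\alpha\cos\alpha\;r_j\big).\tag{9}$$

The output is

$$F(u)=A_T,\qquad G(u)=(B_T,\ 2\sin\alpha\;h_1,\ \dots,\ 2\sin\alpha\;h_T).$$

We verify the hypotheses of Lemma 7 for $F_p=F(u_p)$ and $G_p=G(u_p)$.

**Step 1: $F(u)$ lies in the convex hull of $X$.** Substituting $r_j=b_j-s_j$ in (9) gives, in complex notation,

$$A_j+iB_j-s_j=e^{2i\alpha}(A_{j-1}+iB_{j-1}-s_j).$$

Unroll this recursion and take real parts. Since $2T\alpha=\pi/2$, the term containing $u$ vanishes, leaving

$$F(u)=\sum_{j=1}^T\big[\cos(2(T-j)\alpha)-\cos(2(T-j+1)\alpha)\big]s_j.\tag{10}$$

The coefficients are nonnegative and sum to $1$. In particular, $0\le F(u)\le M$.

**Step 2: the state moves little.** Changing the sign of the second component is an isometry that fixes $z_0$. So (9) gives $\|z_j-z_0\|\le2\sin\alpha\sum_{i\le j}\|r_i\|$. By Cauchy–Schwarz, $\sin\alpha\,\|b_j-u\|\le\|z_{j-1}-z_0\|$. Induction on $j$, using Lemma 8(b), now yields

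$$\|b_j-u\|\le2\sum_{i<j}\|r_i\|\le\frac{C'\sqrt\ell\,\sigma_j}{W}\le\sigma_j,\qquad\|r_j\|\le C\sigma_j\sqrt\ell.\tag{11}$$

Consequently $\|F(u)-u\|$ and $\|G(u)\|$ are $O(\sqrt\ell/W)=O(\varepsilon^2)$. This gives hypothesis 1.

**Step 3: pointwise differences.** Fix distinct $u,v\in X$ and let $\rho=\|u-v\|$. Expanding (9) gives

$$\|\Delta z_j\|^2=\|\Delta z_{j-1}\|^2-4\sin^2\!\alpha\,\langle\Delta s_j,\Delta r_j\rangle.\tag{12}$$

We have $\sin\alpha\,\|\Delta b_j\|\le\|\Delta z_{j-1}\|$. So Lemma 8(a) gives $\|\Delta z_j\|^2\le(1+16\varepsilon^2)\|\Delta z_{j-1}\|^2$. Since $T\varepsilon^2$ is small and $\sin\alpha\ge1/(2T)$,

$$\sin\alpha\,\|\Delta b_j\|\le2\rho,\qquad\|\Delta b_j\|\le4T\rho.\tag{13}$$

By (10) and Lemma 8(a), $\|\Delta F\|_\infty\le4TMW^T\rho/\varepsilon$. In view of Lemma 5, hypothesis 3 holds with $\delta=0$ and $K=O((TMW^T/\varepsilon)^2)$.

**Step 4: distances.** Summing (12) gives

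$$\|\Delta F\|^2+\|\Delta G\|^2-\rho^2=4\sin^2\!\alpha\sum_{j=1}^Te_j,\qquad e_j=\|\Delta h_j\|^2-\langle\Delta s_j,\Delta r_j\rangle.$$

Call $j$ *coarse* if $4T\rho\le\varepsilon^8\sigma_j/\ell$. For such $j$, Lemma 8(c) applies by (11) and (13), and gives $\sin^2\!\alpha\,|e_j|=O(\varepsilon^2\rho^2)$. The coarse indices therefore contribute $O(T\varepsilon^2\rho^2)=O(\varepsilon\rho^2)$ in total.

The remaining indices, if there are any, form an initial segment $1,\dots,j^*$, and $\sigma_{j^*}<4T\ell\rho/\varepsilon^8$. By the choice of $W$,

$$\sqrt\ell\,\sigma_{j^*}/W=O(\varepsilon^{3/2})\rho.\tag{14}$$

Apply (11) to both $u$ and $v$. With (14), it improves (13) to

$$\|\Delta b_j\|\le3\rho\qquad(j\le j^*).$$

Lemma 8(a) then gives $|e_{j^*}|=O(\rho^2)$. For $j<j^*$, use $\|\Delta s_j\|,\|\Delta h_j\|=O(\rho)$ together with $\|\Delta r_j\|,\|\Delta h_j\|=O(\sigma_j\sqrt\ell)$. This gives $|e_j|=O(\rho\sigma_j\sqrt\ell)$. These bounds form a geometric series, whose sum is $O(\rho^2)$ by (14).

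Since $\sin^2\alpha=O(\varepsilon)$, we conclude that

$$\|\Delta F\|^2+\|\Delta G\|^2=(1+O(\varepsilon))\rho^2.$$

With Lemma 5, this is hypothesis 2. Lemma 7 now gives relative error $O(\varepsilon)$ with $k=O(K\varepsilon^{-4}\ell)=(\ell/\varepsilon)^{O(1/\sqrt\varepsilon)}$. ∎

## 8. Proof of Theorem 1 for JS and χ²

For these divergences we must also record the nonquadratic term $\mathcal E(u,v)$.

**Lemma 9.** Let $S$ be the smoothing map at scale $\sigma$. There is a map $G$ from $X$ to a Hilbert space, with $\|G(u)\|=O(\sigma)$, that has the following property. For $u,v\in X$ and $\rho=\|u-v\|$, the quantity

$$\Phi(S(u),S(v))+\|\Delta G\|^2$$

is always $O(\rho^2)$. It equals $\Phi(u,v)+O(\varepsilon)\rho^2$ unless

$$\frac{\varepsilon^8\sigma}{M\ell}<\rho<\frac{\sigma\sqrt\ell}{\varepsilon}.\tag{15}$$

*Proof.* Put $R=\varepsilon^6\sigma/(M\ell)$ and $a=\varepsilon R$. For $u,x\in X$, define a nonnegative function $u^x$ and a probability distribution $\theta_u$ on $X$ by

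$$u^x=\max\big(0,\ u-S(u)+S(x)\big),\qquad\theta_u(x)\propto e^{-\|u-x\|/R}.$$

By (F2) and Lemma 8(a), $\Phi(u^x,v^x)=O(\rho^2)$ for every $x$.

By (F3) and positive definiteness of the Gaussian kernel, there is a Hilbert-space-valued map $\Xi$ on nonnegative functions with

$$\langle\Xi(w),\Xi(w')\rangle=a^2e^{-\Phi(w,w')/(2a^2)}.$$

Define

$$G'(u)=\big(\sqrt{\theta_u(x)}\;\Xi(u^x)\big)_{x\in X},\qquad G(u)=\big(G'(u),\sqrt{2c_0}\,h(u)\big).$$

Then $\|G(u)\|=O(\sigma)$, and

$$\|\Delta G'\|^2=a^2\big\|\sqrt{\theta_u}-\sqrt{\theta_v}\big\|^2+\sum_x\sqrt{\theta_u(x)\theta_v(x)}\;2a^2\Big(1-e^{-\Phi(u^x,v^x)/(2a^2)}\Big).\tag{16}$$

Since $|\ln(\theta_u/\theta_v)|\le2\rho/R$, the first term is at most $2a^2\rho^2/R^2=2\varepsilon^2\rho^2$. The second term is $O(\rho^2)$. With Lemma 8(a), this proves the bound $O(\rho^2)$ for all pairs.

**Large distances.** Suppose $\rho\ge\sigma\sqrt\ell/\varepsilon$. By (F3), $\sqrt\Phi$ is a metric. So Lemma 8(b) gives $\sqrt{\Phi(S(u),S(v))}=\sqrt{\Phi(u,v)}+O(\varepsilon\rho)$. Also $\|\Delta G\|=O(\varepsilon\rho)$, and the claim follows.

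**Small distances.** Suppose $\rho\le\varepsilon^8\sigma/(M\ell)=\varepsilon^2R=\varepsilon a$. Then (16) becomes

$$\|\Delta G'\|^2=\sum_x\theta_u(x)\,\Phi(u^x,v^x)+O(\varepsilon)\rho^2.$$

Since $u\in X$, the normalizing constant of $\theta_u$ is at least $1$. Thus all but $\varepsilon$ of its mass lies on points with $\|x-u\|\le R\ln(n/\varepsilon)$. Any such $x$ is within $\varepsilon^4\sigma/M$ of both $u$ and $v$. By Lemma 8(a), $S(x)$ then differs from both $S(u)$ and $S(v)$ by at most $\varepsilon^3$ pointwise.

Recall that $u,v\ge\varepsilon^2$. For these $x$ we therefore have, pointwise,

$$u^x=(1+O(\varepsilon))u,\qquad v^x=(1+O(\varepsilon))v,\qquad u^x-v^x=\Delta r.$$

Apply (1) to these $x$, and use $\Phi(u^x,v^x)=O(\rho^2)$ for the others. This gives

$$\|\Delta G'\|^2=c_0\|\Delta r\|^2+\mathcal E(u,v)+O(\varepsilon)\rho^2.$$

Next, $S(u),S(v)\ge\varepsilon^2$ and $\|\Delta S\|_\infty\le\varepsilon^3$. So (F2) gives

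$$\Phi(S(u),S(v))=c_0\|\Delta S\|^2+O(\varepsilon)\rho^2.$$

Finally, Lemma 8(c) gives

$$2c_0\|\Delta h\|^2=2c_0\langle\Delta S,\Delta r\rangle+O(\varepsilon)\rho^2.$$

Add the last three displays. Since $\Delta S+\Delta r=u-v$, the sum is $c_0\rho^2+\mathcal E(u,v)+O(\varepsilon)\rho^2=\Phi(u,v)+O(\varepsilon)\rho^2$. ∎

To finish, set $T=\lceil1/\varepsilon\rceil$, $W=M(\ell/\varepsilon)^{10}$ and $\sigma_j=W^{-j}$ for $1\le j\le T$. Let $S_j,G_j$ be the maps of Lemma 9 at scale $\sigma_j$. On $\Omega\times[T]$, with the uniform measure on the second factor, define

$$F(u)(\omega,j)=S_j(u)(\omega),\qquad G(u)=T^{-1/2}\big(G_1(u),\dots,G_T(u)\big).$$

We check the hypotheses of Lemma 7.

1. By Lemmas 8(b) and 9, $\|F(u)\|=\|u\|+O(\sqrt\ell/W)=1+O(\varepsilon^2)$ and $\|G(u)\|=O(1/W)=O(\varepsilon^2)$.
2. The intervals (15) for different $j$ are disjoint, so each pair is exceptional for at most one $j$. Hence $\Phi(F(u),F(v))+\|\Delta G\|^2=\Phi(u,v)+O(\varepsilon+1/T)\rho^2$. Lemma 5 gives hypothesis 2.
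3. We have $0\le F(u)\le M$, and Lemma 8(a) gives $\|\Delta F\|_\infty\le MW^T\rho/\varepsilon$. So hypothesis 3 holds with $\delta=0$ and $K=O((MW^T/\varepsilon)^2)$.

Lemma 7 gives relative error $O(\varepsilon)$ with

$$k=(M\ell/\varepsilon)^{O(1/\varepsilon)}=(e^{1/\sqrt\varepsilon}\ln n)^{O(1/\varepsilon)}.\qquad∎$$

## 9. What remains open

For additive error, Theorem 2 is tight up to the constant in the exponent. For relative error, the power of $\log n$ in Theorem 1 depends on $\varepsilon$, while the lower bound is linear in $\log n$. I do not know whether $e^{O(1/\sqrt\varepsilon)}\log n$ symbols suffice for relative error, or whether the Hellinger bound of Theorem 1 extends to $\mathrm{JS}$ and $\chi^2$.
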